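\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}

\title[Optimal stability for an inverse source problem]{Optimal stability for the inverse source problem of the biharmonic operator with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact rate of conditional stability for the multi-wavenumber inverse source problem of $\Delta^2+V$ in $\mathbb R^3$. The known estimate, due to Li, Yao and Zhao, has a double logarithmic tail. We first show that, for any bounded complex potential, the field alone, measured with error $\epsilon_1$ on any open part of a sphere and any interval of wavenumbers, determines an $H^s$ source up to an error of order $(\ln|\ln\epsilon_1|/|\ln\epsilon_1|)^s$. The proof replaces analytic continuation along a resonance-free strip by a subharmonicity property of the distance from the source to the range of the operator. We then derive increasing stability estimates for nonnegative potentials, with a Lipschitz data term and a single logarithmic tail. Finally, we prove that these tails are optimal up to constants, simultaneously in the noise level and in the number of wavenumbers.
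\end{abstract}

\maketitle

\section{Introduction}

Consider the field radiated at the wavenumber $\kappa>0$ by a source $f$ according to
\begin{equation}\label{eq}
\Delta^2u(x,\kappa)+V(x)u(x,\kappa)-\kappa^4u(x,\kappa)=f(x),\quad x\in\mathbb R^3.
\end{equation}
The potential $V$ is known, bounded and compactly supported in $B_R=\{|x|<R\}$, and $f$ vanishes outside $\overline{B_R}$. The field is outgoing, that is,
\begin{equation}\label{rad}
\partial_ru-\ii\kappa u=o(r^{-1}),\quad \partial_r\Delta u-\ii\kappa\Delta u=o(r^{-1})\quad\text{as } r=|x|\to\infty .
\end{equation}
We ask how accurately $f$ is determined by noisy measurements on $\partial B_R$ when $\kappa$ ranges over a bounded set.

Equations of fourth order arise in the theory of thin elastic plates \cite{GGS}. The recovery of their lower order coefficients from boundary or scattering data is treated in \cite{KLU,TS}. For biharmonic source problems, radiating and nonradiating sources are described in \cite{CGYZ,LW}, damping is considered in \cite{LYZ2}, and random sources are considered in \cite{WXZ}.

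One wavenumber never determines $f$, since $u$ may vanish near and outside $\partial B_R$. Stability from many wavenumbers goes back to Bao, Lin and Triki \cite{BLT}, and was developed for homogeneous media in \cite{BLZ,CIL} and for inhomogeneous media in \cite{LZZ}. The closest result to ours is the main theorem of Li, Yao and Zhao \cite{LYZ}. Let $V\ge0$ be smooth, and let $\kappa_j^4$ be the Navier eigenvalues of $\Delta^2+V$ in $B_R$. For a positive integer $s$ and a real source with $\|f\|_{H^s}\le Q$, their estimate reads
\begin{equation}\label{old}
\|f\|_{L^2}^2\lesssim\tilde\epsilon^2+\frac{Q^2}{N^{s/3}(\ln|\ln\tilde\epsilon_1|)^{s/3}}.
\end{equation}
Here $\tilde\epsilon^2$ is the sum of $\kappa^4\|u\|^2_{L^2(\partial B_R)}+\kappa^8\|\Delta u\|^2_{L^2(\partial B_R)}$ over $\kappa=\kappa_1,\dots,\kappa_N$, and $\tilde\epsilon_1^2$ is the supremum of the same quantity over a fixed interval of large wavenumbers. Double logarithms persist in recent work on variable media: see Qiu, Xu and Zhao \cite{QXZ} for acoustic waves and Qiu, Xu, Zhao and Zhao \cite{QXZZ} for diffusion.

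More is known for constant coefficients, where the data give values of the entire function $\hat f$. For the recovery of $f$ from $\hat f$ on an open set, Isaev and Novikov \cite{IN} obtained the rate $|\ln\epsilon|^{-\mu}$ for every $\mu<s$, and excluded $\mu>s$ in dimensions at least two. For diffusion with constant coefficients, \cite{QXZZ} gives an upper bound in terms of $E/\ln(2+E/K)$, where $E\approx|\ln\epsilon|$ and $K$ is the largest wavenumber. Instability in related problems is studied in \cite{KSZ,Man}.

We show that the potential costs nothing in the rate, and we find this rate exactly. Our main estimate (Theorem \ref{main}) is
\begin{equation}\label{new}
\|f\|^2_{L^2}\lesssim\epsilon^2+Q^2\Big(N^{1/3}+\frac{E_1}{\ln(e+E_1)}\Big)^{-2s},\qquad E_1=\ln\Big(e+\frac Q{\epsilon_1}\Big).
\end{equation}
Here $\epsilon\lesssim\tilde\epsilon$, and $\epsilon_1$ bounds only the $L^2$ norm of $u$ on $\Gamma\times I$, for an arbitrary open set $\Gamma\subset\partial B_R$ and an arbitrary interval $I$. The potential need not be smooth, $f$ may be complex, and $s$ is any positive number. Without the terms $\epsilon$ and $N^{1/3}$, the estimate holds for all bounded complex potentials (Theorem \ref{fixed}). We also treat a band that grows with $N$, and we prove matching lower bounds (Theorem \ref{sharp}). To our knowledge, no single logarithmic estimate was available for this problem with $V\neq0$.

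The double logarithm in \eqref{old} comes from continuing the data along a resonance-free strip, in which harmonic measure decays exponentially. We continue instead a weighted distance $d(\lambda)$, $\lambda=\kappa^2$, from $f$ to the range of a second order system associated with \eqref{eq}. This function has no poles, and a Carleman estimate shows that $\ln d$ is subharmonic up to a controlled correction. We can therefore work in a large disc, where harmonic measure decays only logarithmically. A second difficulty is that the trace of $u$ mixes the Helmholtz and the modified Helmholtz parts of the field. We separate their spherical harmonics of low degree by comparing the wavenumbers $\kappa$ and $\pm\ii\kappa$. On the remaining harmonics we impose an approximate radiation condition which is holomorphic in $\lambda$.

Section \ref{sec2} treats one trace and a fixed band of wavenumbers. Section \ref{sec3} contains the increasing stability estimates and the proof of their optimality. Section \ref{sec4} gives concluding remarks.

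\section{Stability with a fixed band of wavenumbers}\label{sec2}

After a dilation we assume that $R=1$, and we write $B=B_1$. In this section $V\in L^\infty(\mathbb R^3;\mathbb C)$ has compact support in $B$, the set $\Gamma\subset\partial B$ is nonempty and relatively open, $I\subset(0,\infty)$ is a nonempty open interval, and $s>0$. Functions in $L^2(B)$ are extended by zero, and $\|f\|=\|f\|_{L^2}$. Unless stated otherwise, constants, including those implicit in $\lesssim$, depend only on $V,\Gamma,I,s$.

\subsection{Resolvent estimate}

Let $\Phi_k(x)=e^{\ii k|x|}/(4\pi|x|)$. For $\kappa\in\mathbb C\setminus\{0\}$ and $F\in L^2(B)$, the free resolvent satisfies
\begin{equation}\label{R0}
R_0(\kappa)F=\frac{\Phi_\kappa-\Phi_{\ii\kappa}}{2\kappa^2}*F,\qquad \Delta R_0(\kappa)F=-\frac{\Phi_\kappa+\Phi_{\ii\kappa}}2*F .
\end{equation}
We need only the following elementary part of the resolvent analysis in \cite{LYZ}.

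\begin{lemma}\label{res}
The operator $\Id+VR_0(\kappa)$ is invertible on $L^2(B)$ outside a set $\mathcal Z$ with no accumulation point in $\mathbb C\setminus\{0\}$, and
\[
R_V(\kappa)=R_0(\kappa)(\Id+VR_0(\kappa))^{-1}:L^2(B)\to H^2(B_2)
\]
is holomorphic for $\kappa\notin\mathcal Z\cup\{0\}$. There is $C_0\ge1$ such that, if $|\kappa|\ge C_0$ and $0\le\arg\kappa\le\pi/2$, then $\kappa\notin\mathcal Z$ and
\begin{equation}\label{high}
|\kappa|^2\|R_V(\kappa)f\|_{L^\infty}+\|\Delta R_V(\kappa)f\|_{L^\infty}\lesssim\|f\|.
\end{equation}
\end{lemma}

\begin{proof}
In the closed first quadrant, $|\Phi_\kappa|$ and $|\Phi_{\ii\kappa}|$ are at most $1/(4\pi|x|)$. The Cauchy--Schwarz inequality gives \eqref{high} for $R_0$, and a Neumann series gives it for $R_V$ when $|\kappa|$ is large. Since $R_0(\kappa):L^2(B)\to H^2(B_2)$ is holomorphic, $VR_0(\kappa)$ is a holomorphic family of compact operators. The analytic Fredholm theorem completes the proof.
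\end{proof}

For positive $\kappa\notin\mathcal Z$, the solution of \eqref{eq}--\eqref{rad} is $u(\cdot,\kappa)=R_V(\kappa)f\in H^4_{\rm loc}$; see \cite{LYZ,TS}. We use this formula for complex $\kappa$ as well. Put
\[
F=f-Vu(\cdot,\kappa),\qquad k_+=\kappa,\quad k_-=\ii\kappa,\qquad v_\pm=\Phi_{k_\pm}*F .
\]
Then $u=R_0(\kappa)F$, and
\begin{equation}\label{split}
u=\frac{v_+-v_-}{2\kappa^2},\qquad v_\pm=(-\Delta\pm\kappa^2)u,\qquad(-\Delta\mp\kappa^2)v_\pm=F.
\end{equation}

Let $j_\ell$ and $h_\ell=h^{(1)}_\ell$ be the spherical Bessel and Hankel functions. Their power series \cite[Section 2.4]{CK} give
\begin{equation}\label{bessel}
|j_\ell(t)|\ge\frac{|t|^\ell}{2(2\ell+1)!!}\quad(|t|\le1),\qquad h_\ell(t)=\frac{(2\ell-1)!!}{\ii t^{\ell+1}}(1+o(1))\quad(\ell\to\infty),
\end{equation}
the latter locally uniformly in $t\in\mathbb C\setminus\{0\}$. Let $\Pi_m$ be the orthogonal projection, in the angular variable, onto the spherical harmonics of degree at most $2m$. It is a weighted average of rotations. Hence it preserves Sobolev spaces on balls centered at the origin, and commutes with $\Delta$, $\partial_r$ and multiplication by radial functions.

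The next lemma is a form of the classical two-constants theorem.

\begin{lemma}\label{two}
Let $\mathcal O\subset\mathbb C$ be a bounded domain, $I_0\subset\mathcal O\cap\mathbb R$ a compact interval of positive length, and $\mathcal K\subset\mathcal O$ a compact set. There are $C,\theta>0$, depending only on these sets, such that
\[
\sup_{\mathcal K}\|g\|\le C\|g\|_{L^2(I_0)}^\theta
\]
for every holomorphic map $g$ from $\mathcal O$ into the unit ball of a Hilbert space.
\end{lemma}

\begin{proof}
By Cauchy's estimate, $g$ has a bounded Lipschitz constant on $I_0$. Thus $\sup_{I_0}\|g\|^3\le C\|g\|^2_{L^2(I_0)}$. Now apply the two-constants theorem \cite[Section 4.3]{Ran} to $\ln\|g\|$ in $\mathcal O\setminus I_0$. The harmonic measure of $I_0$ has a positive lower bound on $\mathcal K\setminus I_0$.
\end{proof}

We now show that the single trace $u|_\Gamma$ controls the low harmonics of both $v_+$ and $v_-$.

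\begin{lemma}\label{low}
There are a compact interval $J\subset(\frac12,1)\setminus\mathcal Z$ of positive length and constants $C_1,\theta>0$ with the following property. If $\|f\|=1$, $\|u\|_{L^2(\Gamma\times I)}\le\delta$, $\kappa\in J$ and $m\ge2$, then
\[
\|v_\pm\|_{L^2(\partial B_2)}\le C_1,\qquad\|\Pi_mv_\pm\|_{H^1(B_2\setminus\overline B)}\le m^{C_1m}\delta^\theta .
\]
\end{lemma}

\begin{proof}
For $\kappa,\pm\ii\kappa\notin\mathcal Z\cup\{0\}$, define
\[
w_\pm=u(\cdot,\kappa)-u(\cdot,\pm\ii\kappa),\qquad p_\pm=(R_0(\kappa)-R_0(\pm\ii\kappa))F .
\]
By \eqref{R0},
\begin{equation}\label{p}
p_\pm(x)=\frac{\ii}{k_\pm^2}\int_B\frac{\sin(k_\pm|x-y|)}{4\pi|x-y|}F(y)\dd y .
\end{equation}
Thus $p_\pm$ is entire in $x$ and $(\Delta\pm\kappa^2)p_\pm=0$. Subtracting the equations $u=R_0(f-Vu)$ at the two wavenumbers gives the first equality in
\begin{equation}\label{w}
w_\pm=p_\pm-R_0(\pm\ii\kappa)Vw_\pm=p_\pm-R_V(\pm\ii\kappa)Vp_\pm .
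\end{equation}
The second follows on multiplying the first by $V$ and solving for $Vw_\pm$.

First we choose $J$. Let $\Delta_D$ be the Dirichlet Laplacian in $B$. For $\lambda$ outside the spectrum of $-\Delta_D$, let $\mathcal P(\lambda):L^2(\partial B)\to L^2(B)$ be the solution operator of the Dirichlet problem for $\Delta+\lambda$, so that
\[
\mathcal P(\lambda)=\mathcal P(0)+\lambda(-\Delta_D-\lambda)^{-1}\mathcal P(0).
\]
By \eqref{w},
\begin{equation}\label{T}
w_\pm|_{\partial B}=(\Id-T_\pm(\kappa))(p_\pm|_{\partial B}),\quad T_\pm(\kappa)g=\big(R_V(\pm\ii\kappa)V\mathcal P(\pm\kappa^2)g\big)\big|_{\partial B}.
\end{equation}
Each $T_\pm$ is a family of compact operators on $L^2(\partial B)$. It is holomorphic on the complement of a closed countable subset of $\mathbb C$, and such a complement is connected. If $\pm\ii\kappa=te^{\ii\pi/4}$ with $t>0$, then $\kappa^2$ is purely imaginary and $\|\mathcal P(\pm\kappa^2)\|\le2\|\mathcal P(0)\|$. Hence $\|T_\pm(\kappa)\|=O(t^{-2})$ as $t\to\infty$, by \eqref{high}. By the analytic Fredholm theorem, both inverses $(\Id-T_\pm)^{-1}$ exist and are holomorphic outside a closed countable set. Choose $J\subset(\frac12,1)$ disjoint from this set and from $\mathcal Z$.

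For $\kappa\in J$ we have $\|F\|+\|Vw_\pm\|\lesssim1$, which gives the first assertion. Take a compact interval $I_0\subset I\setminus\mathcal Z$, and a domain which is relatively compact in $\mathbb C\setminus(\mathcal Z\cup\{0\})$ and contains $I_0\cup J\cup\ii J\cup(-\ii J)$. Lemma \ref{two}, applied to $\kappa\mapsto u(\cdot,\kappa)|_\Gamma$, gives
\[
\|w_\pm\|_{L^2(\Gamma)}\lesssim\delta^{\theta_1},\quad\kappa\in J,
\]
for some $\theta_1>0$.

The support of $V$ has positive distance from $\partial B$. By \eqref{p} and the first equality in \eqref{w}, the function $w_\pm$ therefore extends holomorphically, with a uniform bound, to a fixed complex neighborhood of $\partial B$. In spherical coordinates $(\vartheta,\varphi)$, its trace is bounded and holomorphic on a product of two strips about the real axis. The set $\Gamma$ contains a closed coordinate rectangle $I_1\times I_2$ away from the poles. Apply Lemma \ref{two} first in $\vartheta$, with values in $L^2(I_2)$, and then in $\varphi$. We obtain $\sup_{\partial B}|w_\pm|\lesssim\delta^\theta$ for some $\theta>0$. By \eqref{T},
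\[
\|p_\pm\|_{L^2(\partial B)}\lesssim\delta^\theta,\quad\kappa\in J.
\]

Finally, let $p_{\pm,\ell}$ be the component of degree $\ell$ of $p_\pm|_{\partial B}$. The addition theorem \cite[Section 10.60]{DLMF} states that
\[
\Phi_k(x-y)=\ii k\sum_{\ell,n}h_\ell(k|x|)j_\ell(k|y|)Y_\ell^n(\hat x)\overline{Y_\ell^n(\hat y)},\quad|x|>|y|,
\]
and that $\ii\sin(k|x-y|)/(4\pi|x-y|)$ has the same expansion with $j_\ell$ in place of $h_\ell$. Consequently
\begin{equation}\label{ext}
v_\pm(r\hat x)=k_\pm^2\sum_{\ell\ge0}\frac{h_\ell(k_\pm r)}{j_\ell(k_\pm)}p_{\pm,\ell}(\hat x),\quad r>1 .
\end{equation}
For $1\le r\le2$, the quotient in \eqref{ext} and its derivative in $r$ are at most $C^{\ell+1}((2\ell+1)!!)^2$, by \eqref{bessel} and Cauchy's estimate. An angular derivative costs a factor of at most $\ell+1$ in $L^2$. Summing over $\ell\le2m$ proves the second assertion.
\end{proof}

\subsection{Carleman estimate and continuation}

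We first construct the boundary condition for the harmonics of degree greater than $2m$. It is a truncation of the continued fraction for $h_\ell'/h_\ell$. Such fractions are familiar from the theory of nonreflecting boundary conditions; see, e.g., \cite{HH}. For an integer $m\ge4$, set
\[
z_m=0,\qquad z_{\ell+1}=\frac{4\lambda}{2\ell+1-z_\ell}\quad(\ell\ge m),\qquad\beta_\ell(\lambda)=\frac{z_\ell-\ell-1}2\quad(\ell>2m).
\]

\begin{lemma}\label{beta}
Let $\ell>2m$. The function $\beta_\ell$ is holomorphic for $|\lambda|<m^2/4$, and
\begin{equation}\label{b1}
\Re\beta_\ell\le-\frac m2,\qquad|\beta_\ell'|\le\frac4m,\qquad|\beta_\ell''|\le\frac4m\qquad\text{for }|\lambda|\le\frac{m^2}8 .
\end{equation}
If $m$ exceeds an absolute constant, then
\begin{equation}\label{b2}
\Big|\beta_\ell(k^2)-\frac{kh_\ell'(2k)}{h_\ell(2k)}\Big|\le m^{-m}\qquad\text{for } k\in\mathbb C,\ \tfrac12\le|k|\le1 .
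\end{equation}
\end{lemma}

\begin{proof}
For $|\lambda|\le m^2/4$, induction shows that $|z_\ell|\le m$ and that every denominator has modulus at least $m+1$. This gives the holomorphy and the first bound. Cauchy's estimates give $|\beta_\ell'|\le4/m$ and $|\beta_\ell''|\le64/m^3\le4/m$.

Put $t=2k$ and $\zeta_\ell=th_{\ell-1}(t)/h_\ell(t)$. The recurrence relations for $h_\ell$ read
\[
\frac{kh_\ell'(2k)}{h_\ell(2k)}=\frac{\zeta_\ell-\ell-1}2,\qquad\zeta_{\ell+1}=\frac{4k^2}{2\ell+1-\zeta_\ell}.
\]
If $m$ is large, \eqref{bessel} gives $h_\ell(t)\ne0$ and $|\zeta_\ell|\le1$ for all $\ell\ge m$. With $\lambda=k^2$ we get $|\zeta_m-z_m|\le1$ and
\[
|\zeta_{\ell+1}-z_{\ell+1}|\le4m^{-2}|\zeta_\ell-z_\ell|\le m^{-1}|\zeta_\ell-z_\ell|,\quad\ell\ge m.
\]
Iteration proves \eqref{b2}.
\end{proof}

Let $\beta(\lambda)$ be the operator on $\partial B_2$ which multiplies the harmonics of degree $\ell>2m$ by $\beta_\ell(\lambda)$ and annihilates the others. It maps $H^1(\partial B_2)$ into $L^2(\partial B_2)$, and $\beta(\lambda)-\beta(0)$ is a holomorphic family of bounded operators on $L^2(\partial B_2)$. Define
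\begin{gather*}
X_m=\{w\in H^2(B_2):\Pi_mw\in H_0^2(B_2)\},\\
\|w\|_\tau=\|e^{\tau|x|^2/2}w\|_{L^2(B_2)},\qquad|w|_\tau=e^{2\tau}\|w\|_{L^2(\partial B_2)}.
\end{gather*}
For compactly supported functions, the following is a classical estimate with Gaussian weight, in the spirit of Tr\`eves \cite{Tre}. The growth of $\mu$ with $|\lambda|$ will be essential.

\begin{lemma}\label{carl}
Let $\tau\ge1$, $m\ge4\tau$, $|\lambda|\le2\tau^2$ and $\mu=(\tau^2+\tau|\lambda|)^{1/2}$. For $w\in X_m$,
\[
\mathcal N(w):=\mu\|w\|_\tau+\|\nabla w\|_\tau+m|w|_\tau\le C\big(\|(-\Delta-\lambda)w\|_\tau+|(\partial_r-\beta(\lambda))w|_\tau\big),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $\varphi=(-\Delta-\lambda)w$, $g=(\partial_r-\beta(\lambda))w|_{\partial B_2}$ and $v=e^{\tau|x|^2/2}w$. Green's formula gives
\begin{equation}\label{green}
\int_{B_2}e^{\tau|x|^2}\varphi\bar w=\int_{B_2}(\nabla v-\tau xv)\cdot(\nabla\bar v+\tau x\bar v)-\lambda\|v\|^2-e^{4\tau}\int_{\partial B_2}\partial_rw\,\bar w .
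\end{equation}
The decomposition $w=\Pi_mw+(\Id-\Pi_m)w$ is orthogonal for each of the seminorms in the statement. We may therefore treat the two parts separately.

Let $w=\Pi_mw$. Then $w\in H_0^2(B_2)$, and by density we may take $w\in C_0^\infty(B_2)$. We have $e^{\tau|x|^2/2}\varphi=(P_1+P_2)v$, where
\[
P_1=-\Delta-\tau^2|x|^2-\Re\lambda,\qquad P_2=2\tau x\cdot\nabla+3\tau-\ii\Im\lambda
\]
are symmetric and skew-symmetric, respectively. Since $[P_1,P_2]=4\tau(-\Delta+\tau^2|x|^2)$,
\[
\|\varphi\|_\tau^2\ge4\tau\mathcal E,\qquad\mathcal E:=\|\nabla v\|^2+\tau^2\|xv\|^2\ge3\tau\|v\|^2 .
\]
The last inequality is $\|\nabla v+\tau xv\|^2\ge0$. The first integral on the right of \eqref{green} has modulus at most $\mathcal E$, so
\[
|\lambda|\|v\|^2\le\mathcal E+\|\varphi\|_\tau\|v\|\le\tau^{-1}\|\varphi\|_\tau^2 .
\]
Together with $\|\nabla w\|_\tau^2\le2\mathcal E$, these inequalities prove the estimate in this case.

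Now let $\Pi_mw=0$. The angular part of the gradient gives
\[
\|\nabla v\|^2\ge\tfrac14(2m+1)(2m+2)\|v\|^2\ge m^2\|v\|^2,
\]
while $\tau^2|x|^2+\Re\lambda\le6\tau^2\le m^2/2$. Put $Z^2=\|\nabla v\|^2+m|w|_\tau^2$. The real part of \eqref{green} and \eqref{b1} yield
\[
\tfrac12Z^2\le\|\varphi\|_\tau\|v\|+|g|_\tau|w|_\tau\le m^{-1/2}(\|\varphi\|_\tau+|g|_\tau)Z .
\]
Since $\mu\le m^{3/2}$ and $\|\nabla w\|_\tau\le\|\nabla v\|+2\tau\|v\|$, we have $\mathcal N(w)\le4m^{1/2}Z$. The estimate follows.
\end{proof}

Next we write \eqref{eq} as a system for the pair $(u,v_+)$. Let
\[
Y=L^2(B_2)^2\times L^2(\partial B_2)^2,
\]
with the Hilbert norm formed from $\|\cdot\|_\tau$ and $|\cdot|_\tau$, and let $\mathbf f=(0,f,0,0)\in Y$. For $U=(a,b)\in X_m^2$, define
\begin{equation}\label{A}
A(\lambda)U=\begin{pmatrix}(-\Delta+\lambda)a-b\\(-\Delta-\lambda)b+Va\\(\partial_r-\beta(-\lambda))a-\alpha(\lambda)b\\(\partial_r-\beta(\lambda))b\end{pmatrix}\in Y,
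\end{equation}
where the last two rows are taken on $\partial B_2$ and
\[
\alpha(\lambda)=\frac{\beta(\lambda)-\beta(-\lambda)}{2\lambda}=\frac12\int_{-1}^1\beta'(t\lambda)\dd t .
\]

\begin{lemma}\label{system}
There are $\tau_0\ge1$ and $C,C_2>0$, depending only on $\|V\|_{L^\infty}$, such that for $\tau\ge\tau_0$, $m\ge4\tau$, $|\lambda|\le2\tau^2$ and $U=(a,b)\in X_m^2$,
\begin{gather}
\mathcal N(a)+\mathcal N(b)\le C\|A(\lambda)U\|_Y,\label{s1}\\
\|A'(\lambda)U\|_Y^2\le\frac{C_2}{\tau(\tau+|\lambda|)}\|A(\lambda)U\|_Y^2 .\label{s2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{b1}, the operators $\alpha,\alpha',\beta'$ have norms at most $4/m$. Apply Lemma \ref{carl} to $a$ with the parameter $-\lambda$ and to $b$ with the parameter $\lambda$. This gives
\[
\mathcal N(a)+\mathcal N(b)\le C\big(\|A(\lambda)U\|_Y+\|b\|_\tau+\|V\|_{L^\infty}\|a\|_\tau+|b|_\tau\big).
\]
Since $\mu,m\ge\tau$, the last three terms are absorbed when $\tau$ is large, which proves \eqref{s1}. Moreover,
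\[
A'(\lambda)U=\big(a,\,-b,\,\beta'(-\lambda)a-\alpha'(\lambda)b,\,-\beta'(\lambda)b\big)
\]
has norm at most $C(\mu^{-1}+m^{-2})(\mathcal N(a)+\mathcal N(b))$. As $\mu\le m^2$, we obtain \eqref{s2}.
\end{proof}

The next lemma turns \eqref{s2} into subharmonicity. It is a version of Griffiths' curvature formula for a quotient bundle \cite[Section V.14]{Dem}, and we give a direct proof. We write $\partial=\partial/\partial\lambda$ and $\bar\partial=\partial/\partial\bar\lambda$.

\begin{lemma}\label{subh}
Let $X$ be a finite-dimensional complex vector space, $Y$ a Hilbert space, and $y\in Y$. Let $A(\lambda):X\to Y$ be a holomorphic family of injective linear maps on a disc, with $\|A'(\lambda)W\|^2\le\omega(\lambda)\|A(\lambda)W\|^2$ for all $W\in X$, where $\omega\ge0$. Let $U(\lambda)$ minimize $\|y-A(\lambda)W\|$ over $W\in X$, and let $d(\lambda)$ be the minimum. Then $U$ and $d^2$ are smooth, and
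\[
\|A\bar\partial U\|^2\le\omega d^2,\qquad\partial\bar\partial\ln(d^2+\eta)\ge-\omega\quad\text{for every }\eta>0 .
\]
\end{lemma}

\begin{proof}
The function $U=(A^*A)^{-1}A^*y$ is smooth. Put $\mathbf r=y-AU$, and take inner products linear in the first argument. For fixed $W\in X$ we have $\langle\mathbf r,AW\rangle=0$. Applying $\bar\partial$ gives
\[
\langle\bar\partial\mathbf r,AW\rangle+\langle\mathbf r,A'W\rangle=0.
\]
Since $\bar\partial\mathbf r=-A\bar\partial U$, the choice $W=\bar\partial U(\lambda)$ yields
\[
\|\bar\partial\mathbf r\|^2=\langle\mathbf r,A'\bar\partial U\rangle\le\omega^{1/2}d\,\|\bar\partial\mathbf r\|.
\]
This is the first inequality.

We also have $\langle\bar\partial\mathbf r,\mathbf r\rangle=0$. Applying $\partial$ gives $\langle\partial\bar\partial\mathbf r,\mathbf r\rangle=-\|\bar\partial\mathbf r\|^2$. Hence $\partial(d^2)=\langle\partial\mathbf r,\mathbf r\rangle$ and $\partial\bar\partial(d^2)=\|\partial\mathbf r\|^2-\|\bar\partial\mathbf r\|^2$. By the Cauchy--Schwarz inequality,
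\[
\partial\bar\partial\ln(d^2+\eta)=\frac{\|\partial\mathbf r\|^2-\|\bar\partial\mathbf r\|^2}{d^2+\eta}-\frac{|\langle\partial\mathbf r,\mathbf r\rangle|^2}{(d^2+\eta)^2}\ge-\frac{\|\bar\partial\mathbf r\|^2}{d^2+\eta}\ge-\omega .\qedhere
\]
\end{proof}

Regard $B_2$ as a subset of $\mathbb T^3=\mathbb R^3/(2\pi\mathbb Z)^3$. Let $S_t$ be the orthogonal projection of $L^2(\mathbb T^3)$ onto the span of the $e^{\ii n\cdot x}$ with $|n|\le t$. For functions supported in $\overline B$, the norms of $H^s(\mathbb T^3)$ and $H^s(\mathbb R^3)$ are equivalent. For such functions,
\begin{equation}\label{freq}
\|S_tf\|\le\tfrac12\|f\|\quad\text{implies}\quad\|f\|\le2\|f-S_tf\|\lesssim t^{-s}\|f\|_{H^s(\mathbb R^3)}.
\end{equation}
Fix a radial function $\chi\in C_0^\infty(B_{7/4})$ with $\chi=1$ on $B_{3/2}$.

The following theorem is the central step. It says that a source which is almost in the range of $A(\lambda)$, for all $\lambda$ in an interval, must oscillate rapidly.

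\begin{theorem}\label{core}
Let $J_0\subset[0,1]$ be a compact interval of positive length. There is $L\ge3$, depending only on $J_0$ and $\|V\|_{L^\infty}$, with the following property. Let $K\ge1$, $\tau\ge LK$, $m\ge4\tau$, and let $f\in L^2(B)$ with $\|f\|=1$. If
\begin{equation}\label{hyp}
\inf_{U\in X_m^2}\|A(\lambda)U-\mathbf f\|_Y<(\tau/K)^{-L\tau}\quad\text{for all }\lambda\in K^2J_0,
\end{equation}
then $\|S_{\tau/2}f\|\le\frac12$.
\end{theorem}

\begin{proof}
The constants in this proof depend only on $J_0$ and $\|V\|_{L^\infty}$, and not on $L$. We take $L\ge\tau_0$.

An element $U$ for which the strict inequality in \eqref{hyp} holds at one point $\lambda$ also serves at all nearby points. By compactness, \eqref{hyp} remains true with $X_m^2$ replaced by a finite-dimensional subspace $X$. By Lemma \ref{system}, we may apply Lemma \ref{subh} to $A(\lambda)|_X$ in the disc $|\lambda|<2\tau^2$, with $y=\mathbf f$ and $\omega=C_2/(\tau(\tau+|\lambda|))$. Let $U(\lambda)=(a,b)$ be the minimizer and $d(\lambda)$ the minimum. Since $A(\lambda)U(\lambda)$ is an orthogonal projection of $\mathbf f$,
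\begin{equation}\label{triv}
\max\{d(\lambda),\|A(\lambda)U(\lambda)\|_Y\}\le\|\mathbf f\|_Y\le e^{\tau/2}.
\end{equation}

First we prove that
\begin{equation}\label{small}
d(\lambda)\le e^{-\tau}\quad\text{for }|\lambda|\le\tau^2/2 .
\end{equation}
Put $t=\tau/K\ge L$ and $\eta=t^{-2L\tau}$. A computation gives
\[
\partial\bar\partial(\tau^2+|\lambda|^2)^{1/2}\ge\frac1{4(\tau^2+|\lambda|^2)^{1/2}}\ge\frac1{4(\tau+|\lambda|)}.
\]
Therefore
\[
\Psi(\lambda)=\ln(d(\lambda)^2+\eta)+4C_2\tau^{-1}(\tau^2+|\lambda|^2)^{1/2}
\]
is subharmonic. Let $C_3=2+8C_2$. By \eqref{triv} we have $\Psi\le C_3\tau$ for $|\lambda|\le\tau^2$, and by \eqref{hyp} we have $\Psi\le C_3\tau-2L\tau\ln t$ on $K^2J_0$.

Let $\mathsf g$ be the Green function of $\mathbb C\setminus J_0$ with pole at infinity. It is continuous and subharmonic on $\mathbb C$, vanishes on $J_0$, and satisfies $\mathsf g(z)=\ln|z|+{\rm const}+o(1)$ at infinity. Let $\mathsf g_*=\min_{|z|=t^2}\mathsf g(z)$. The maximum principle in $\{|\lambda|<\tau^2\}\setminus K^2J_0$ gives
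\[
\Psi(\lambda)\le C_3\tau-2L\tau\ln t\,\Big(1-\frac{\mathsf g(\lambda/K^2)}{\mathsf g_*}\Big),\quad|\lambda|\le\tau^2.
\]
For $|z|\le t^2/2$ and large $t$,
\[
1-\frac{\mathsf g(z)}{\mathsf g_*}\ge\frac{\ln2+o(1)}{2\ln t+O(1)}\ge\frac1{4\ln t}.
\]
Thus $\ln d^2\le\Psi\le(C_3-L/2)\tau$ for $|\lambda|\le\tau^2/2$. This proves \eqref{small} when $L$ is large.

Next we pass to the torus. Put $\tilde a=\chi a$ and $\tilde b=\chi b$. On $\mathbb T^3$ we have
\begin{equation}\label{torus}
(-\Delta+\lambda)\tilde a=\tilde b+q_1,\qquad(-\Delta-\lambda)\tilde b=f-V\tilde a+q_2 .
\end{equation}
Each $q_i$ is $\chi$ times a component of $A(\lambda)U-\mathbf f$, minus the commutator $[\Delta,\chi]a$ or $[\Delta,\chi]b$. On the support of $\nabla\chi$, the weight $e^{\tau|x|^2/2}$ is at least $e^{9\tau/8}$. Hence \eqref{s1}, \eqref{triv} and \eqref{small} give
\[
\|q_1\|+\|q_2\|\lesssim e^{-\tau}+e^{-9\tau/8}e^{\tau/2}\lesssim e^{-\tau/2},\quad|\lambda|\le\tau^2/2 .
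\]

Choose $\varrho\in[\tau^2/4,\tau^2/2]$ with $\varrho-\frac12\in\mathbb Z$. The eigenvalues of $-\Delta$ on $\mathbb T^3$ are nonnegative integers. On the circle $|\lambda|=\varrho$ we therefore have
\[
\|(-\Delta\pm\lambda)^{-1}\|\le\frac3{1+|\Im\lambda|},\qquad\|(\Delta^2-\lambda^2)^{-1}\|\le\frac2\varrho .
\]
By \eqref{torus},
\[
\tilde a=(\Delta^2-\lambda^2)^{-1}(f-V\tilde a+q_2)+(-\Delta+\lambda)^{-1}q_1 .
\]
For large $\tau$ it follows that $\|\tilde a\|\lesssim\tau^{-2}$, and then
\[
\|\tilde b-(-\Delta-\lambda)^{-1}f\|\lesssim\frac{\tau^{-2}}{1+|\Im\lambda|},\quad|\lambda|=\varrho .
\]
We integrate over the circle. The integral of $(-\Delta-\lambda)^{-1}f$ is $-2\pi\ii S_{\sqrt\varrho}f$. By Stokes' formula, the integral of $\tilde b$ is $2\ii$ times the area integral of $\chi\bar\partial b$ over $|\lambda|\le\varrho$. In this disc, \eqref{s1}, Lemma \ref{subh} and \eqref{small} give
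\[
\|\bar\partial b\|_{L^2(B_2)}\lesssim\|A\bar\partial U\|_Y\lesssim d\le e^{-\tau}.
\]
We conclude that
\[
\|S_{\tau/2}f\|\le\|S_{\sqrt\varrho}f\|\lesssim\tau^{-2}\ln\tau+\tau^4e^{-\tau}.
\]
Since $\tau\ge L$, the theorem follows by taking $L$ large.
\end{proof}

\subsection{Inverse problem}

We now deduce \eqref{hyp} from the smallness of the data.

\begin{lemma}\label{link}
There are $m_0,C_4\ge1$ and $c_0>0$ such that, for every integer $m\ge m_0$ and every $f\in L^2(B)$,
\[
\|u\|_{L^2(\Gamma\times I)}\le m^{-C_4m}\|f\|\quad\text{implies}\quad\|S_{c_0m}f\|\le\tfrac12\|f\| .
\]
\end{lemma}

\begin{proof}
Normalize $\|f\|=1$. Take $J,C_1,\theta$ from Lemma \ref{low}, and let $C_4\ge(C_1+1)/\theta$. For $\kappa\in J$ and $\lambda=\kappa^2$, put
\[
\tilde v_\pm=v_\pm-(1-\chi)\Pi_mv_\pm .
\]
Then $\Pi_m\tilde v_\pm=\chi\Pi_mv_\pm$, so $\tilde v_\pm\in X_m$. Since $\Pi_mF$ vanishes outside $B$, \eqref{split} and Lemma \ref{low} give
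\[
(-\Delta\mp\lambda)\tilde v_\pm=F+\rho_\pm,\qquad\rho_\pm=-[\Delta,\chi]\Pi_mv_\pm,\qquad\|\rho_\pm\|\lesssim m^{-m}.
\]
Near $\partial B_2$, the function $\tilde v_\pm$ is the sum of the terms of \eqref{ext} with $\ell>2m$. By \eqref{b2} and Lemma \ref{low},
\[
g_\pm=(\partial_r-\beta(\pm\lambda))\tilde v_\pm|_{\partial B_2}\quad\text{satisfies}\quad\|g_\pm\|_{L^2(\partial B_2)}\lesssim m^{-m}.
\]
Let $a=(\tilde v_+-\tilde v_-)/(2\lambda)$, $b=\tilde v_+$ and $U=(a,b)$. Since $a=u$ in $B$, substitution in \eqref{A} gives
\[
A(\lambda)U-\mathbf f=\Big(\frac{\rho_+-\rho_-}{2\lambda},\ \rho_+,\ \frac{g_+-g_-}{2\lambda},\ g_+\Big).
\]
Let $L$ be the constant of Theorem \ref{core} for $J_0=\{\kappa^2:\kappa\in J\}$. Take $K=1$ and $\tau=m/(4L)$. For large $m$ we have $\tau\ge L$ and
\[
\|A(\lambda)U-\mathbf f\|_Y\le Ce^{2\tau}m^{-m}<m^{-m/4}\le\tau^{-L\tau}.
\]
Theorem \ref{core} gives the assertion with $c_0=1/(8L)$.
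\end{proof}

Uniqueness follows without any regularity of the source.

\begin{theorem}
A source $f\in L^2(B)$ is uniquely determined by the values $u(x,\kappa)$ for $x\in\Gamma$ and $\kappa\in I\setminus\mathcal Z$.
\end{theorem}

\begin{proof}
If these values vanish, let $m\to\infty$ in Lemma \ref{link}. We get $\|f\|\le\frac12\|f\|$, so $f=0$.
\end{proof}

For $Q>0$, introduce the class of complex-valued sources
\[
\mathcal C_Q=\{f\in H^s(\mathbb R^3):\ \supp f\subset\overline B,\ \|f\|_{H^s(\mathbb R^3)}\le Q\}.
\]

\begin{theorem}\label{fixed}
Let $f\in\mathcal C_Q$ and $\|u\|_{L^2(\Gamma\times I)}\le\epsilon_1$, where $\epsilon_1>0$. Then
\begin{equation}\label{stab1}
\|f\|\lesssim Q\Big(\frac{\ln(e+E_1)}{E_1}\Big)^s,\qquad E_1=\ln\Big(e+\frac Q{\epsilon_1}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Let $m\ge m_0$. Either the hypothesis in Lemma \ref{link} fails, or \eqref{freq} applies with $t=c_0m$. In both cases,
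\[
\|f\|\le m^{C_4m}\epsilon_1+Cm^{-s}Q .
\]
Choose $m=\lfloor E_1/(2C_4\ln(e+E_1))\rfloor$. If $m<m_0$, then $E_1$ is bounded, and \eqref{stab1} follows from $\|f\|\le Q$. Otherwise $E_1\ge2$, so $\epsilon_1\lesssim Qe^{-E_1}$. Since $m^{C_4m}\le e^{E_1/2}$, we get $\|f\|\lesssim Q(e^{-E_1/2}+m^{-s})$, which implies \eqref{stab1}.
\end{proof}

The interval $I$ may be arbitrarily short and may lie at low wavenumbers. The positive distance between $\supp V$ and $\partial B$ was used only to pass from $\Gamma$ to $\partial B$ in Lemma \ref{low}. When $\Gamma=\partial B$, all upper bounds in this paper hold for $\supp V\subset\overline B$.

\section{Stability with increasing wavenumbers}\label{sec3}

In this section we assume in addition that $V\ge0$. Let $\kappa_1^4\le\kappa_2^4\le\cdots$ be the eigenvalues of $\Delta^2+V$ in $B$ with the Navier conditions $\phi=\Delta\phi=0$ on $\partial B$. Here $\kappa_j\ge\pi$. Let $\phi_j\in H^4(B)$ be a corresponding real orthonormal basis of $L^2(B)$. As in \cite{LYZ}, we assume that $\kappa_j\notin\mathcal Z$, so that the data are defined. By Lemma \ref{res}, this concerns only the finitely many $\kappa_j<C_0$. Put
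\[
D(\kappa)^2=\kappa^4\|u(\cdot,\kappa)\|^2_{L^2(\partial B)}+\|\Delta u(\cdot,\kappa)\|^2_{L^2(\partial B)},\qquad\epsilon^2=\sum_{j=1}^ND(\kappa_j)^2 .
\]

\subsection{Spectral estimate}

We write $\hat f(\xi)=\int e^{-\ii x\cdot\xi}f(x)\dd x$. The first lemma bounds the exterior field by the two traces.

\begin{lemma}\label{exterior}
For $\kappa\ge C_0$ and $r\ge1$,
\[
\|v_\pm\|_{L^2(\partial B_r)}\le2D(\kappa),\qquad\|\hat f(\kappa\,\cdot)\|_{L^2(\mathbb S^2)}\lesssim D(\kappa)+\kappa^{-2}\|f\| .
\]
\end{lemma}

\begin{proof}
For $r=1$, the first bound follows from \eqref{split}. For $t>0$, both $|th_\ell(t)|^2$ and $e^t|th_\ell(\ii t)|$ are polynomials in $1/t$ with nonnegative coefficients \cite[Section 10.49]{DLMF}. Hence $r|h_\ell(k_\pm r)|$ is nonincreasing in $r$. By expansion in spherical harmonics, so is $\|v_\pm\|_{L^2(\partial B_r)}$ for $r\ge1$.

The far-field pattern of $v_+$ is $\hat F(\kappa\,\cdot)/(4\pi)$. Letting $r\to\infty$, we get $\|\hat F(\kappa\,\cdot)\|_{L^2(\mathbb S^2)}\le8\pi D(\kappa)$. Finally, $|\hat f-\hat F|=|\widehat{Vu}|\lesssim\kappa^{-2}\|f\|$ by \eqref{high}.
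\end{proof}

We use the two-term Weyl law for the unit ball; see \cite{Guo}, where a sharper remainder is proved. It states that the number of eigenvalues of $-\Delta_D$ not exceeding $t^2$ is $\frac2{9\pi}t^3-\frac14t^2+o(t^2)$. By the min--max principle, $\kappa_j^4$ differs from the $j$th eigenvalue of $\Delta_D^2$ by at most $\|V\|_{L^\infty}$. Therefore
\begin{equation}\label{weyl}
\#\{j:\kappa_j\le t\}=\frac2{9\pi}t^3-\frac14t^2+o(t^2).
\end{equation}
In particular, $\kappa_N$ is comparable to $N^{1/3}$.

The next estimate appears in \cite{LYZ} with the larger quantity $\tilde\epsilon$ in place of $\epsilon$. We use their eigenfunction identity for finitely many modes and a sampling argument for the rest.

\begin{lemma}\label{lip}
For $f\in\mathcal C_Q$ and $N\ge1$, we have $\|f\|\lesssim\epsilon+QN^{-s/3}$.
\end{lemma}

\begin{proof}
Let $G(\kappa)=\kappa\hat f(\kappa\,\cdot)\in L^2(\mathbb S^2)$. Plancherel's theorem, applied to $f$ and $xf$, gives $\int_1^\infty\|G'\|^2\dd\kappa\lesssim\|f\|^2$.

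Let $0<\sigma\le1$ and $W_n=(n\sigma,(n+1)\sigma]$. If $n_0$ is large in terms of $\sigma$, then $T:=n_0\sigma\ge C_0$ and, by \eqref{weyl}, each $W_n$ with $n\ge n_0$ contains $\kappa_j$ for at least $\sigma(n\sigma)^2/5$ indices $j$. Among these $\kappa_j$, let $t_n$ minimize $D$. Lemma \ref{exterior} gives
\begin{align*}
\int_{W_n}\|G\|^2&\le2\sigma\|G(t_n)\|^2+2\sigma^2\int_{W_n}\|G'\|^2\\
&\lesssim\sum_{j:\,\kappa_j\in W_n}D(\kappa_j)^2+\frac\sigma{t_n^2}\|f\|^2+\sigma^2\int_{W_n}\|G'\|^2 .
\end{align*}
Sum this over all $n\ge n_0$ with $(n+1)\sigma<\kappa_N$. The other intervals $W_n$ with $n\ge n_0$ lie in $[\kappa_N/2,\infty)$, and there we use the $H^s$ bound. We obtain
\begin{equation}\label{samp}
\int_{|\xi|>T}|\hat f|^2\dd\xi\le C\big(\epsilon^2+Q^2\kappa_N^{-2s}\big)+C(\sigma^2+T^{-1})\|f\|^2,
\end{equation}
with $C$ independent of $\sigma$ and $n_0$. Fix $\sigma$, and then $n_0$, so that $C(\sigma^2+T^{-1})\le1/16$.

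Let $\mathcal Tf$ be the restriction to $B$ of the inverse Fourier transform of $1_{\{|\xi|\le T\}}\hat f$. The operator $\mathcal T$ is compact on $L^2(B)$. Hence there is $N_0$ such that $\|(\Id-\mathcal S)\mathcal T\|\le1/4$, where $\mathcal S$ is the orthogonal projection onto the span of $\phi_1,\dots,\phi_{N_0}$. By \eqref{samp},
\[
\|f\|\le\|\mathcal Sf\|+\tfrac14\|f\|+\|f-\mathcal Tf\|\le\|\mathcal Sf\|+\tfrac12\|f\|+C(\epsilon+Q\kappa_N^{-s}).
\]
Green's formula gives the identity from \cite{LYZ}:
\[
\int_Bf\phi_j\dd x=-\int_{\partial B}\big(\Delta u(\cdot,\kappa_j)\,\partial_r\phi_j+u(\cdot,\kappa_j)\,\partial_r\Delta\phi_j\big).
\]
Since $N_0$ is fixed, $\|\mathcal Sf\|\lesssim\epsilon$ for $N\ge N_0$, and the lemma follows for such $N$. For $N<N_0$ it follows from $\|f\|\le Q$.
\end{proof}

Note that this proof uses only $O(N^{1/3})$ of the wavenumbers $\kappa_1,\dots,\kappa_N$.

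\subsection{Inverse problem}

We supplement the discrete data in one of two ways, and define a number $\Lambda$ in each case.

\begin{itemize}
\item[(a)] \emph{One trace on a fixed band.} Assume that $\|u\|_{L^2(\Gamma\times I)}\le\epsilon_1$, and set
\[
E=\ln\Big(e+\frac Q{\epsilon_1}\Big),\qquad\Lambda=N^{1/3}+\frac E{\ln(e+E)} .
\]
\item[(b)] \emph{Two traces on a growing band.} Let $K=\kappa_N\ge2C_0$. Assume that $D(\kappa)\le\epsilon_1$ for $K/2\le\kappa\le K$, and set
\[
E=\ln\Big(e+\frac Q{\epsilon_1}\Big),\qquad\Lambda=K+\frac E{\ln(e+E/K)} .
\]
\end{itemize}

We can now state the main result.

\begin{theorem}\label{main}
Let $f\in\mathcal C_Q$, $N\ge1$ and $\epsilon_1>0$. In each of the cases {\rm(a)} and {\rm(b)},
\begin{equation}\label{stab2}
\|f\|_{L^2(B)}^2\le C\Big(\epsilon^2+\frac{Q^2}{\Lambda^{2s}}\Big),
\end{equation}
where $C$ is independent of $f$, $Q$, $N$ and $\epsilon_1$.
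\end{theorem}

\begin{proof}
In case (a), use Lemma \ref{lip} if $N^{1/3}\ge\Lambda/2$, and Theorem \ref{fixed} otherwise.

In case (b), let $L$ be the constant of Theorem \ref{core} for $J_0=[\frac14,1]$. Let $\tau\ge LK$ and $m=\lceil4\tau\rceil$. For $\kappa\in[K/2,K]$, the pair $U=(\chi u,\chi v_+)$ belongs to $X_m^2$, and
\[
A(\kappa^2)U-\mathbf f=-\big([\Delta,\chi]u,\ [\Delta,\chi]v_+,\ 0,\ 0\big).
\]
Lemma \ref{exterior} gives $\|v_\pm\|_{L^2(B_2\setminus B)}\le2\epsilon_1$. Caccioppoli's inequality for the equations $(\Delta\pm\kappa^2)v_\pm=0$ in this annulus then gives $\|[\Delta,\chi]v_\pm\|\lesssim K\epsilon_1$. Using \eqref{split} and $\tau/K\ge3$, we find a constant $C_5>0$ such that
\[
\|A(\kappa^2)U-\mathbf f\|_Y\le CKe^{2\tau}\epsilon_1\le(\tau/K)^{C_5\tau}\epsilon_1 .
\]
Put $C_6=C_5+L$. If $(\tau/K)^{C_6\tau}\epsilon_1<\|f\|$, then Theorem \ref{core} applies to $f/\|f\|$. By \eqref{freq}, we have in any case
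\[
\|f\|\le(\tau/K)^{C_6\tau}\epsilon_1+C\tau^{-s}Q,\qquad\tau\ge LK .
\]

Choose $\tau=E/(2C_6\ln(e+E/K))$, so that $\tau\le E$. If $\tau<LK$, then $\Lambda\lesssim K$, and \eqref{stab2} follows from Lemma \ref{lip}. If $\tau\ge LK$, then $\Lambda\lesssim\tau$ and $E\ge3$. In this case
\[
(\tau/K)^{C_6\tau}\epsilon_1\le e^{E/2}\epsilon_1\lesssim Qe^{-E/2}\lesssim Q\tau^{-s},
\]
and \eqref{stab2} follows again.
\end{proof}

To compare with \eqref{old}, take $\Gamma=\partial B$ and the interval used in \cite{LYZ}. Then $\epsilon\le\tilde\epsilon$, and (a) holds with $\epsilon_1=C\tilde\epsilon_1$. Since
\[
\Lambda^{2s}\ge N^{s/3}\Big(\frac E{\ln(e+E)}\Big)^s,
\]
Theorem \ref{main} implies \eqref{old} for fixed $Q$ and small $\tilde\epsilon_1$, with $(\ln|\ln\tilde\epsilon_1|)^{s/3}$ replaced by the much larger factor $(|\ln\tilde\epsilon_1|/\ln|\ln\tilde\epsilon_1|)^s$.

\subsection{Optimality}

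The extremal sources are high powers of $\Delta^2$ applied to repeated convolutions of characteristic functions. The latter are the standard cutoffs of \cite[Section 1.3]{Hor}.

\begin{lemma}\label{example}
For every integer $n\ge s$, there are real functions $f_n,\psi_n$ with compact support in $B$ such that
\[
\|f_n\|=1,\qquad\|f_n\|_{H^s}\le Cn^s,\qquad\|\psi_n\|\le(C/n)^{4n},
\]
and $R_V(\kappa)f_n=\kappa^{4n}R_V(\kappa)\psi_n$ near $\partial B$ for all $\kappa\notin\mathcal Z\cup\{0\}$.
\end{lemma}

\begin{proof}
Fix a cube $x_0+[-\rho,\rho]^3\subset B\setminus\supp V$. Let $q=9n$ and $\sinc t=\sin t/t$, and define $\psi$ by
\[
\hat\psi(\xi)=e^{-\ii x_0\cdot\xi}\,\Theta(\rho\xi/q)^q,\qquad\Theta(\xi)=\prod_{i=1}^3\sinc\xi_i .
\]
Then $\psi$ is real and supported in the cube. We have $\Theta\in L^2$, $|\Theta|\le1$, $|\xi||\Theta(\xi)|\le\sqrt3$, and $\Theta\ge(2/5)^3$ on $[1,2]^3$. After a change of variables, the numbers $M_k=\||\xi|^k\hat\psi\|_{L^2}$ therefore satisfy
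\[
c^nn^{k+3/2}\le M_k\le C^nn^{k+3/2},\quad0\le k\le8n,
\]
with $c,C>0$ depending only on $\rho$.

Put $\psi_n=\psi/\|\Delta^{2n}\psi\|$ and $f_n=\Delta^{2n}\psi_n$. Then
\[
\|\psi_n\|=\frac{M_0}{M_{4n}}\le(C/n)^{4n},\qquad\|\Delta^{2n}f_n\|=\frac{M_{8n}}{M_{4n}}\le(Cn)^{4n}.
\]
Interpolation with $\|f_n\|=1$ gives the $H^s$ bound.

If $\varphi\in H^4$ is supported in the cube, then $V\varphi=0$, and so $R_V(\kappa)(\Delta^2-\kappa^4)\varphi=\varphi$. Thus $R_V(\kappa)\Delta^2\varphi=\kappa^4R_V(\kappa)\varphi$ outside the cube. Applying this $n$ times proves the last assertion.
\end{proof}

\begin{theorem}\label{sharp}
Let $\overline I$ be a compact subset of $(0,\infty)\setminus\mathcal Z$. There is $c>0$ such that, in each of the cases {\rm(a)} and {\rm(b)} and for all admissible $Q$, $N$ and $\epsilon_1$, some real $f\in\mathcal C_Q$ satisfies the data bound of that case and
\[
\|f\|\ge\frac{cQ}{\Lambda^s},\qquad\epsilon\le e^{-\Lambda}\|f\| .
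\]
In case {\rm(a)}, one can arrange that $\|u\|_{L^2(\partial B\times I)}+\sup_ID\le\epsilon_1$.
\end{theorem}

\begin{proof}
Let $n=\lceil M\Lambda\rceil$, where $M$ is a large constant, and let $f=Qf_n/\|f_n\|_{H^s}$. Then $f\in\mathcal C_Q$ and $Qn^{-s}\lesssim\|f\|\le Q$. By Lemmas \ref{res} and \ref{example},
\[
D(\kappa)\le(C\kappa/n)^{4n}\|f\|,\qquad\kappa\in\overline I\cup\{\kappa_j\}_{j\ge1}\cup[C_0,\infty).
\]
Here we used \eqref{high} for $\kappa\ge C_0$. The remaining $\kappa$ lie in a compact set free of poles, where \eqref{R0} gives a uniform bound. Since $\kappa_N\lesssim\Lambda$ and $N\lesssim\Lambda^3$, for large $M$ we get
\[
\epsilon\le N^{1/2}(C/M)^{4n}\|f\|\le e^{-\Lambda}\|f\|.
\]

Put $K=1$ in case (a), and keep $K=\kappa_N$ in case (b). The quantity to be bounded by $\epsilon_1$ is at most $(C_7K/n)^{4n}Q$, with $C_7$ independent of $M$. Let $y=E/K$. In both cases $n\ge MK(1+y/\ln(e+y))$. For large $M$, this gives $n/(C_7K)\ge(e+y)^{1/2}$ and $n\ln(e+y)\ge E$. Therefore
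\[
(C_7K/n)^{4n}Q\le(e+y)^{-2n}Q\le e^{-E}Q\le\epsilon_1 .\qedhere
\]
\end{proof}

For these sources the term $\epsilon$ is negligible when $\Lambda$ is large, even after multiplication by a fixed power of $N$. Hence the tail in \eqref{stab2} cannot be replaced by $o(Q^2\Lambda^{-2s})$ along any sequence of parameters with $\Lambda\to\infty$. The same proof, with the discrete data omitted, does not use $V\ge0$. It shows that \eqref{stab1} is optimal for every complex potential compactly supported in $B$, under the same assumption on $I$. In particular, the factor $\ln(e+E_1)$ cannot be removed, even if $V=0$ and both traces are measured on the whole sphere.

We point out one discrepancy with the arXiv version of \cite{LYZ}. The estimate stated there for $V=0$ and $s=n+1$ has a tail of order $N^{-5(2n+1)/12}$, which Theorem \ref{sharp} excludes for $n\ge2$. Its proof uses the exponent $2n+1$ where the tail lemma of that paper provides $n+1$. This does not affect \eqref{old}.

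\section{Conclusion}\label{sec4}

For the biharmonic operator with a bounded potential, data with error $\epsilon_1$ on a fixed band determine an $H^s$ source with an error of exact order $(\ln|\ln\epsilon_1|/|\ln\epsilon_1|)^s$. This order is the same with or without the potential, and the same for one trace on a small part of the sphere as for two traces on all of it. For nonnegative potentials, we have also found the optimal joint dependence of the tail on the noise level and on the largest wavenumber.

Two questions are left open. The constant in Theorem \ref{fixed} depends on $V$ through the analytic Fredholm theorem, and we have not estimated it in terms of $\|V\|_{L^\infty}$. Also, the Lipschitz term in Theorem \ref{main} uses both traces on the whole sphere, and it would be of interest to obtain it from $u$ alone.

\end{document}
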